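\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Par}{}[subsection]

\newcommand{\bk}{\Bbbk}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sRR}{\mathsf{RR}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\vac}{\varnothing}
\newcommand{\dg}{{|\cdot|}}
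\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{A Triangularity Approach to $qq$-Characters\\ and the Preferred Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu expressed the $\chi_y$-genus of the moduli of rank-$r$ instantons through an
explicit vertex operator $\sRR$, and used K-theoretic Pandharipande--Thomas theory
to show that the underlying network of refined vertices is independent of the
preferred direction. We give a short algebraic proof of both results. The first is
a normal ordering. The second comes from block-diagonalizing a Heisenberg subalgebra
of quantum toroidal $\mathfrak{gl}_1$, and needs no formula for the change of basis.
\end{abstract}

\section{Introduction}

Broadly speaking, this paper is about one trace computed in two bases. The trace
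comes from Liu's approach \cite{Liu} to $qq$-characters. There the Hirzebruch
$\chi_y$-genus of the moduli space $\cM_r$ of rank-$r$ instantons is viewed as a
$qq$-character of $\sF^{\otimes r}$, where $\sF$ is the Fock module of the quantum
toroidal $\mathfrak{gl}_1$ algebra. It is computed by a network $Z_r$ of refined
topological vertices \cite{IKV} on a cylinder. A refined vertex singles out one of
its three legs, the \emph{preferred direction}, and the main results of \cite{Liu}
are that
\begin{itemize}\itemsep=0pt
\item with the horizontal direction preferred, $Z_r$ is built from an explicit vertex
 operator $\sRR$, whose matrix elements give the fixed point terms of the
 $\chi_y$-genus;
\item $Z_r$ does not depend on the preferred direction (\emph{slicing invariance}).
\end{itemize}
We restate these as Theorem~\ref{thm:main}. Section~\ref{sec:engineering} proves the
first by normal ordering, and reduces the second to a single identity.

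That identity is the real difficulty. It equates a sum over $r$-tuples of partitions
with a sum over $(r-1)$-tuples, the partition function of M-strings \cite{HIKLV}. We
know of two earlier approaches:
\[
\begin{array}{c|l}
 \text{Proof} & \text{Main ingredients} \\ \hline
 \text{\cite{Liu}} & \text{PT theory, degenerating abelian varieties, the DT/PT correspondence} \\
 \text{\cite{FOS}} & \text{screening integrals, the Kajihara--Noumi transformation} \\
 \text{here} & \text{triangular matrices, a Heisenberg algebra}
\end{array}
\]
Liu extends the pole cancellation argument of Arbesfeld \cite{Arb} beyond toric
$3$-folds, assuming the K-theoretic DT/PT correspondence, which was later proved in
\cite{KLT}. Fukuda, Ohkubo and Shiraishi \cite{FOS} construct the generalized Macdonald
functions of \cite{AFHKSY} explicitly. They then compute all matrix elements, in that
basis, of the operator on $\sF^{\otimes r}$ whose trace is $Z_r$.

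Our proof, in Section~\ref{sec:independence}, uses the same operator but never computes
an eigenvector. The operator is a product of $r$ \emph{crossings}, each moving a vertical
Fock module past a horizontal one. The crossings commute with a Heisenberg algebra which
acts by triangular matrices, and we block-diagonalize this algebra before and after every
crossing. A crossing then changes only one partition, and commutation with the Heisenberg
algebra forces each diagonal block to be a vertex operator. These are the vertex operators
in $\sRR$. The results we quote are the basic structure of the algebra, the trivalent
intertwiners of Awata--Feigin--Shiraishi \cite{AFS}, and the rank-one formula of
Carlsson--Nekrasov--Okounkov \cite{CNO}. None of them involves $r$.

The view that a change of preferred direction reflects Miki's automorphism, and with it a
twist of the coproduct, is not ours; see \cite{Bou,FOS,Zen}. Neither is the device of
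finding a triangular twist from a linear equation, which is familiar from \cite{ABRR}. What
we add is that a crude existence statement for the twist, applied at each intermediate
stage, already determines the trace.

In Section~\ref{sec:consequences} we recover Liu's formulation by limits of PT vertices,
and extend slicing invariance to the network closed up into a torus. General toric
diagrams are not treated.

\section{Geometric engineering}\label{sec:engineering}

\subsection{The setup}

\begin{Par}
Let $\bk=\mathbb C(q^{1/2},t^{1/2})$ and $M=(1-q)(1-t)$. A bar denotes the substitution
$(q,t)\mapsto(q^{-1},t^{-1})$. We use plethystic notation, with
$\Exp[f]=\exp\sum_{n>0}p_n[f]/n$. A box $\square=(i,j)$ has content
$\chi_\square=q^{i-1}t^{j-1}$, and for a partition $\lambda$ we set
\[
 D_\lambda=1-M\sum_{\square\in\lambda}\chi_\square,\qquad
 g_\lambda=\prod_{\square\in\lambda}\chi_\square .
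\]
The character $E_{\lambda\mu}=(1-D_\lambda\bar D_\mu)/M$ is a sum of $|\lambda|+|\mu|$
monomials $e$, and the \emph{Nekrasov factor} is $N_{\lambda\mu}(z)=\prod_e(1-ze)$. In terms
of arms and legs,
$E_{\lambda\lambda}=\sum_{\square\in\lambda}(q^{-\ell-1}t^{a}+q^{\ell}t^{-a-1})$. The
cotangent space of $\cM_r$ at the fixed point $\bl=(\lambda_1,\dots,\lambda_r)$ is
\begin{equation}\label{eq:cotangent}
 \cT^\vee_\bl=\sum_{i,j}\frac{a_j}{a_i}E_{\lambda_i\lambda_j};
\end{equation}
see \cite{NY}. This fixes our convention for the torus action. We have
\begin{gather}
 \Exp[zD_\lambda\bar D_\mu/M]=\Exp[z/M]\,N_{\lambda\mu}(z),\label{eq:N}\\
 N_{\lambda\mu}(qt/z)=(-z)^{-|\lambda|-|\mu|}(qt)^{|\lambda|}\frac{g_\lambda}{g_\mu}N_{\mu\lambda}(z).
 \label{eq:flip}
\end{gather}
The second formula holds because $\bar E_{\lambda\mu}=qtE_{\mu\lambda}$ and
$\prod_e e=(qt)^{-|\mu|}g_\lambda/g_\mu$.
\end{Par}

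\begin{Par}
Let $\sF$ be the ring of symmetric functions, with $\alpha_{-n}=p_n$ and
$\alpha_n=n\,\partial/\partial p_n$ for $n>0$. The operator $z^\dg$ multiplies the degree $n$
part by $z^n$. We use the Schur basis $s_\lambda$ and the basis of modified Macdonald
polynomials $\cO_\lambda$, normalized by
$\cO_\lambda[1-z]=\prod_{\square\in\lambda}(1-z\chi_\square)$. A bra extracts the coefficient
of a basis vector, and $\vac$ stands for the vector $1$. The vertex operators
\[
 \Gamma[U,W]\colon\ f[X]\longmapsto \Exp[UX/M]\,f[X+W]
\]
satisfy the usual rules
\begin{equation}\label{eq:wick}
\begin{gathered}
 \Gamma[U,W]\,\Gamma[U',W']=\Exp[WU'/M]\,\Gamma[U+U',W+W'],\\
 z^\dg\,\Gamma[U,W]=\Gamma[zU,W/z]\,z^\dg,\qquad
 \tr\tau^\dg\,\Gamma[U,W]=\Exp\Big[\frac{\tau(1+UW/M)}{1-\tau}\Big].
\end{gathered}
\end{equation}
\end{Par}

\begin{Par}
Write $\lambda(k)$ for the $k$-th part of $\lambda$, and $\|\lambda\|^2=\sum_k\lambda(k)^2$.
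The refined vertex is
\begin{equation}\label{eq:vertex}
 C_{\lambda\mu\nu}(q,t)=
 \frac{t^{(\|\mu\|^2+\|\nu\|^2)/2}\,q^{-\|\mu^t\|^2/2}}{\prod_{\square\in\nu}(1-q^{\ell+1}t^{a})}
 \sum_\eta\Big(\frac tq\Big)^{\frac{|\eta|+|\lambda|-|\mu|}2}
 s_{\lambda^t/\eta}(q^{-\rho}t^{-\nu})\,s_{\mu/\eta}(t^{-\rho}q^{-\nu^t}),
\end{equation}
where $q^{-\rho}t^{-\nu}=(q^{k-1/2}t^{-\nu(k)})_{k\ge1}$. Its third slot is the preferred one.

Liu's network has horizontal edges $\lambda_1,\dots,\lambda_r$, diagonal edges
$\mu_1,\dots,\mu_r$ and vertical edges $\nu_1,\dots,\nu_{r-1}$. For a permutation $\pi$ of the
three slots, put
\begin{equation}\label{eq:network}
 Z_r^\pi=\sum\prod_{i=1}^r Q^{|\lambda_i|}A^{|\mu_i|}B_i^{|\nu_i|}\,
 C_{\pi(\lambda_i,\mu_i,\nu_{i-1})}(q,t^{-1})\,
 C_{\pi(\lambda_i^t,\mu_i^t,\nu_i^t)}(t^{-1},q),
\end{equation}
summed over all partitions with $\nu_0=\nu_r=\vac$. We name $\pi$ by listing the K\"ahler
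variables of the three slots. Thus $Z_r^{ABQ}$ and $Z_r^{QAB}$ are the horizontal and vertical
networks of \cite{Liu}. Write $Z_r^{ABQ}=\sum_\bl Q^{|\bl|}Z_{r,\bl}$ according to the
partitions on the horizontal edges. The plethystic variables will be
\begin{equation}\label{eq:variables}
 m=-A\sqrt{qt},\qquad \tau=QA,\qquad z_i=AB_i=a_{i+1}/a_i .
\end{equation}
\end{Par}

\subsection{The theorem}

\begin{Par}
The alphabets $x_\lambda=(q^{k-1/2}t^{\lambda(k)})_{k\geq1}$ and
$y_\lambda=(t^{1/2-k}q^{-\lambda^t(k)})_{k\geq1}$ are, plethystically,
\begin{equation}\label{eq:xy}
 x_\lambda=\frac{q^{1/2}D_\lambda}{1-q},\qquad y_\lambda=\frac{t^{-1/2}\bar D_\lambda}{1-t^{-1}},
 \qquad\text{so}\qquad x_\lambda y_\mu=-\sqrt{qt}\,\frac{D_\lambda\bar D_\mu}{M}.
\end{equation}
Set
\[
 \Gamma_+^\lambda(z)=\exp\Big(-\sum_{n>0}p_n(x_\lambda)\alpha_n\frac{z^n}n\Big),\qquad
 \Gamma_-^\lambda(z)=\exp\Big(-\sum_{n>0}p_n(y_\lambda)\alpha_{-n}\frac{z^n}n\Big).
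\]
Let $\Gamma_\pm(z)$ act on $\cO_\lambda\otimes\sF\subset\sF\otimes\sF$ by $\Gamma^\lambda_\pm(z)$.
By \eqref{eq:xy}, these are exponentials of multiples of $H_{\pm n}\otimes\alpha_{\pm n}$, where
Liu's vertical generator $H_n$ has eigenvalues proportional to $D_\lambda(q^n,t^n)$. With
$\mathsf D\cO_\lambda=\cO_\lambda/N_{\lambda\lambda}(1)$, define
\begin{equation}\label{eq:RR}
 \sRR=(\mathsf D\otimes1)\,\Gamma_-(\sqrt{qt})^{-1}\,\Gamma_+(1)^{-1}\,\Gamma_-(-A)\,
 \Gamma_+\big({-1}/(A\sqrt{qt})\big).
\end{equation}

\begin{Theorem}[{\cite[Section~3]{Liu}}]\label{thm:main}
Let $r\ge1$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] Let $\cO_\bl=\cO_{\lambda_1}\otimes\dots\otimes\cO_{\lambda_r}$, and let the
 $z_i^\dg$ act on an auxiliary $0$-th factor $\sF$. Then
 \begin{multline*}
  \big\langle\vac\otimes\cO_\bl\big|\,\sRR^{(10)}z_1^\dg\,\sRR^{(20)}\cdots z_{r-1}^\dg\,\sRR^{(r0)}
  \big|\vac\otimes\cO_\bl\big\rangle\\
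  =(-\sqrt{qt})^{|\bl|}Z_{r,\bl}
  =m^{-(r-1)|\bl|}\,\frac{\wedge^\bullet_{-m}\cT_\bl^\vee}{\wedge^\bullet_{-1}\cT_\bl^\vee}\;Z_{r,\bm\vac}.
 \end{multline*}
 So $Z_r^{ABQ}/Z_{r,\bm\vac}$ is the $\chi_y$-genus of $\cM_r$, with counting variable
 $\tau m^{-r}$.
\item[\rm(b)] The six series $Z_r^\pi$ are equal.
\end{enumerate}
\end{Theorem}

The formulas printed in \cite{Liu} differ from these by signs and monomials, in $\Gamma_-$, in
$\mathsf D$ and in the K\"ahler variables. We use the normalizations that \eqref{eq:vertex}
dictates.
\end{Par}

\subsection{Normal ordering}

\begin{Par}
Up to factors attached to the edges, the vertices $C_{\lambda\mu\nu}(q,t^{-1})$ and
$C_{\lambda^t\mu^t\nu^t}(t^{-1},q)$ are
\begin{equation}\label{eq:reduced}
 \sum_\eta(qt)^{-|\eta|/2}s_{\lambda^t/\eta}(x_\nu)s_{\mu/\eta}(y_\nu)\qquad\text{and}\qquad
 \sum_\eta(qt)^{|\eta|/2}s_{\lambda/\eta}(y_\nu)s_{\mu^t/\eta}(x_\nu).
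\end{equation}
The factors at the two ends of an edge cancel in the first two slots. In the third they
multiply to
\[
 \prod_{\square\in\nu}\frac{q^{\ell+1/2}t^{-a-1/2}}{(1-q^{\ell+1}t^{-a})(1-q^{\ell}t^{-a-1})}
 =\frac{(-\sqrt{qt})^{-|\nu|}}{N_{\nu\nu}(1)}.
\]
Multiply the sums \eqref{eq:reduced} by $(qt)^{\pm|\mu|/2}$, which also cancels along edges. By
the definition of skew Schur functions they become
\[
 \langle s_\mu|\Gamma_-^\nu(\sqrt{qt})^{-1}\Gamma_+^\nu(1)^{-1}|s_{\lambda^t}\rangle
 \qquad\text{and}\qquad
 \langle s_{\lambda^t}|\Gamma_-^\nu(-1)\Gamma_+^\nu(-1/\sqrt{qt})|s_\mu\rangle .
\]
So gluing two vertices with preferred legs $\nu,\nu'$ along their first slots, with weight $A$,
gives the operator $\sR_{\nu\nu'}A^\dg$, where
\begin{align}
 \sR_{\nu\nu'}&=\Gamma_-^\nu(\sqrt{qt})^{-1}\Gamma_+^\nu(1)^{-1}\Gamma_-^{\nu'}(m/\sqrt{qt})\Gamma_+^{\nu'}(1/m)
 \notag\\
 &=\Exp[m/M]\,N_{\nu\nu'}(m)\,
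 \Gamma\big[(m\bar D_{\nu'}-qt\bar D_\nu)/x_\vac,\ (D_\nu-D_{\nu'}/m)\,x_\vac\big].\label{eq:normal}
\end{align}
The second line is the normal ordering, by \eqref{eq:N}, \eqref{eq:wick} and \eqref{eq:xy}.
\end{Par}

\begin{Par}
\emph{Proof of Theorem~\ref{thm:main}(a).} The operator $\sRR$ acts on $\cO_\lambda\otimes\sF$ by
$\sR_{\lambda\lambda}/N_{\lambda\lambda}(1)$, which gives the first equality. Put
$k=(1-m)(1-qt/m)/M$. By \eqref{eq:wick} and \eqref{eq:normal}, the matrix element is
\begin{equation}\label{eq:element}
 \Exp[rm/M]\prod_i\frac{N_{\lambda_i\lambda_i}(m)}{N_{\lambda_i\lambda_i}(1)}
 \prod_{i<j}\Exp\Big[-k\frac{a_j}{a_i}D_{\lambda_i}\bar D_{\lambda_j}\Big].
\end{equation}
By \eqref{eq:N} and then \eqref{eq:flip},
\[
 \frac{\Exp[-kzD_\lambda\bar D_\mu]}{\Exp[-kz]}
 =\frac{N_{\lambda\mu}(mz)N_{\lambda\mu}(qtz/m)}{N_{\lambda\mu}(z)N_{\lambda\mu}(qtz)}
 =m^{-|\lambda|-|\mu|}\frac{N_{\lambda\mu}(mz)N_{\mu\lambda}(m/z)}{N_{\lambda\mu}(z)N_{\mu\lambda}(1/z)}.
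\]
Comparison with \eqref{eq:cotangent} gives the second equality.\qed
\end{Par}

\subsection{Reduction to one identity}

\begin{Par}
In $Z_r^{AQB}$, the sum over $\lambda_i$ and $\mu_i$ is $\tr\tau^\dg\sR_{\nu_{i-1}\nu_i}$. Let
\[
 \sW_{\nu\nu'}=\Gamma\big[D_\nu-D_{\nu'}/m,\ m\bar D_{\nu'}-qt\bar D_\nu\big].
\]
By \eqref{eq:wick}, it has the same trace as the vertex operator in \eqref{eq:normal}. Hence
$Z_r^{ABQ}=\Exp[rm/M]\,\cH$ and $Z_r^{AQB}=\Exp[rm/M]\,\cV$, where
\begin{align}
 \cH&=\sum_{\bl}\prod_{i=1}^r\Big(\frac\tau m\Big)^{|\lambda_i|}
 \frac{N_{\lambda_i\lambda_i}(m)}{N_{\lambda_i\lambda_i}(1)}
 \prod_{i<j}\Exp\Big[-k\frac{a_j}{a_i}D_{\lambda_i}\bar D_{\lambda_j}\Big],\label{eq:H}\\
 \cV&=\sum_{\nu_1,\dots,\nu_{r-1}}\prod_{i=1}^r\Big(\frac{z_i}m\Big)^{|\nu_i|}
 \frac{N_{\nu_{i-1}\nu_i}(m)}{N_{\nu_i\nu_i}(1)}\,\tr\tau^\dg\sW_{\nu_{i-1}\nu_i}.\label{eq:V}
\end{align}
Both lie in $\bk[m^{\pm1}][[\tau,z_1,\dots,z_{r-1}]]$. Let $\rev$ denote the substitution
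$z_i\mapsto z_{r-i}$.

\begin{Proposition}\label{prop:key}
$\cV=\cH^{\rev}$.
\end{Proposition}

The proof is in Section~\ref{sec:proof}.
\end{Par}

\begin{Par}
\emph{Proof of Theorem~\ref{thm:main}(b), given Proposition~\ref{prop:key}.} By \eqref{eq:wick},
the product of the traces in \eqref{eq:V} is
\[
 \Exp\Big[\frac{\tau}{1-\tau}\sum_{i=1}^r\Big(1+
 \frac{mD_{\nu_{i-1}}\bar D_{\nu_i}+(qt/m)D_{\nu_i}\bar D_{\nu_{i-1}}-(1+qt)D_{\nu_i}\bar D_{\nu_i}}{M}\Big)\Big].
\]
Together with \eqref{eq:flip}, this shows that $m\mapsto qt/m$ sends $\cV$ to $\cV^\rev$. It also
fixes $\cH$, by \eqref{eq:flip} again. So the proposition gives
$\cH=\cH^\rev=\cV=\cV^\rev$.

Interchanging the first two slots, and transposing the partitions in them, exchanges $x$ and $y$
in \eqref{eq:reduced}. This replaces every product $D_\lambda\bar D_\mu$ by
$D_\mu\bar D_\lambda$, so it acts on \eqref{eq:H} and \eqref{eq:V} by $\rev$. Therefore
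\[
 Z_r^{ABQ}=Z_r^{BAQ}=Z_r^{AQB}=Z_r^{QAB}.
\]
The exchange $Q\leftrightarrow A$ swaps the last two series, so it fixes the common value. It
takes the first two to the remaining ones, $Z_r^{QBA}$ and $Z_r^{BQA}$.\qed
\end{Par}

\section{Independence of preferred direction}\label{sec:independence}

\subsection{The algebra}

\begin{Par}
Let $\gamma=(qt)^{-1/2}$. The quantum toroidal $\mathfrak{gl}_1$ algebra is generated by a central
element $c$ and the modes of currents $x^\pm(z)=\sum_nx_n^\pm z^{-n}$ and
$\psi^\pm(z)=\sum_{\pm n\ge0}\psi_n^\pm z^{-n}$. The index $n$ defines the \emph{mode degree}. We
follow \cite{AFS}, whose $t$ is our $t^{-1}$ and whose $\psi^\pm(c^{1/2}z)$ is our $\psi^\pm(z)$.
With $c_1=c\otimes1$ and $c_2=1\otimes c$, the coproduct is
\begin{equation}\label{eq:coproduct}
\begin{aligned}
 \Delta x^+(z)&=x^+(z)\otimes1+\psi^-(z)\otimes x^+(c_1z),&
 \Delta\psi^-(z)&=\psi^-(z)\otimes\psi^-(c_1z),\\
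 \Delta x^-(z)&=x^-(c_2z)\otimes\psi^+(z)+1\otimes x^-(z),&
 \Delta\psi^+(z)&=\psi^+(c_2z)\otimes\psi^+(z).
\end{aligned}
\end{equation}
The space $\sF$ carries two kinds of module structure. The \emph{horizontal} module $\sF(u)$ has
$c=\gamma$, $\psi_0^\pm=1$, and
\[
 x^+(z)=u\,\Gamma[-Mz,\,M/z],\qquad x^-(z)=u^{-1}\Gamma[\gamma Mz,\,-\gamma M/z].
\]
On it, an element of mode degree $n$ lowers the degree by $n$. The \emph{vertical} module
$\sF^V(w,s)$ has $c=1$, $\psi_0^\pm=\gamma^{\mp1}$, and
\[
 x^+(z)\cO_\nu=s\sum_\square\delta\Big(\frac{w\chi_\square}z\Big)d^+_{\nu,\square}\cO_{\nu+\square},\qquad
 x^-(z)\cO_\nu=\frac{\gamma M}s\sum_\square\delta\Big(\frac{w\chi_\square}z\Big)d^-_{\nu,\square}\cO_{\nu-\square}.
\]
Here $\delta(z)=\sum_{n\in\mathbb Z}z^n$, and
$d^\pm_{\nu,\square}=\langle\cO_{\nu\pm\square}|\alpha_{\mp1}|\cO_\nu\rangle$ are the Pieri
coefficients. The currents $\psi^+(z)$ and $\psi^-(z)$ act on $\cO_\nu$ by
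$\gamma^{-1}\Exp[(1-\gamma^2)wD_\nu/z]$ and $\gamma\Exp[(1-\gamma^{-2})z\bar D_\nu/w]$.
\end{Par}

\begin{Par}
We quote three results. The first describes the Heisenberg subalgebra through $x_0^\pm$.

\begin{Theorem}[\cite{Miki,BS,FT,SV,Neg}]\label{thm:heis}
There are elements $b_n$, $n\in\mathbb Z\setminus0$, of mode degree $0$, with $b_{\pm1}=x_0^\pm$
and the following properties.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $[b_n,b_l]$ is a constant multiple of
 $\delta_{n+l,0}\big((\psi_0^+)^n-(\psi_0^-)^n\big)$.
\item[\rm(ii)] There are nonzero $\beta_n,\beta'_n\in\bk$ such that
 $b_n\cO_\lambda=\beta_nu^nD_\lambda(q^n,t^n)\cO_\lambda$ in $\sF(u)$, and
 $b_n=\beta_n's^n\alpha_{-n}$ on $\sF^V(w,s)$.
\item[\rm(iii)] For $n>0$, up to terms whose second factor has positive mode degree,
 \[
  \Delta b_n\equiv b_n\otimes1+(\psi_0^-)^n\otimes b_n,\qquad
  \Delta b_{-n}\equiv b_{-n}\otimes(\psi_0^+)^n+1\otimes b_{-n}.
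 \]
\end{enumerate}
\end{Theorem}

The $b_n$ are the generators $u_{n,0}$ of the elliptic Hall algebra, and (i) is one of its defining
relations \cite{BS}. Part (ii) is the Fock representation of \cite{FT,SV}, before and after Miki's
automorphism \cite{Miki}. Part (iii) is \cite[Lemma~5.5]{Neg}, stated there for $c=1$; the powers
of $c$ in \eqref{eq:coproduct} affect only the omitted terms. The values of $\beta_n$ and
$\beta_n'$ will not matter.

\begin{Theorem}[{\cite[Section~3]{AFS}}]\label{thm:afs}
Let $u'=\gamma mu$ and $w'=w/(\gamma m)$. The \emph{crossing}
\[
 \sX(\cO_\nu\otimes f)=\sum_{\nu'}\Big({-\frac{\gamma u}s}\Big)^{|\nu|}\Big({-\frac{s'}{u'}}\Big)^{|\nu'|}
 \frac{N_{\nu\nu'}(m)}{N_{\nu'\nu'}(1)}\;w^\dg\sW_{\nu\nu'}w^{-\dg}f\otimes\cO_{\nu'}
\]
is an intertwiner from $\sF^V(w,s)\otimes\sF(u)$ to the completion of
$\sF(u')\otimes\sF^V(w',s')$.
\end{Theorem}

\begin{Remark}
Up to the scalar $\Exp[m/M]$, this is the composite $\Phi^*\Phi$ of the two trivalent intertwiners
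of \cite{AFS}. In our basis their components are
\[
 \Phi_\nu=\Big({-\frac{\gamma u}s}\Big)^{|\nu|}\Gamma\Big[wD_\nu,-\frac{qt\bar D_\nu}w\Big],\qquad
 \Phi^*_\nu=\frac{(-s'/u')^{|\nu|}}{N_{\nu\nu}(1)}\,\Gamma\Big[-\gamma w'D_\nu,\frac{\bar D_\nu}{\gamma w'}\Big].
\]
The intermediate module is $\sF(u)$ with $x^\pm(z)$ multiplied by $(-\gamma w/z)^{\pm1}$ and
$\psi^\pm(z)$ by $\gamma^{\mp1}$. The constants can be checked directly. By \eqref{eq:wick}, the
intertwining relations for $x^\pm(z)$ reduce to the Pieri rules
\begin{gather*}
 \sum_\square\chi_\square d^+_{\nu,\square}\,\delta(y\chi_\square)=\Exp[yD_\nu]+\frac1y\Exp\Big[\frac{\bar D_\nu}y\Big],\\
 M\sum_\square d^-_{\nu,\square}\,\delta(y\chi_\square)=\frac{qt}y\Exp\Big[-\frac{yD_\nu}{qt}\Big]+\Exp\Big[-\frac{qt\bar D_\nu}y\Big],
\end{gather*}
and to $qt\chi_\square N_{\mu\mu}(1)d^+_{\nu,\square}=MN_{\nu\nu}(1)d^-_{\mu,\square}$ for
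$\mu=\nu+\square$.
\end{Remark}

\begin{Theorem}[\cite{CNO}]\label{thm:cno}
$\displaystyle\Gamma[qt-m,\,1/m-1]\,\cO_\lambda
=m^{-|\lambda|}\sum_\mu\frac{N_{\lambda\mu}(m)}{N_{\mu\mu}(1)}\cO_\mu$.
\end{Theorem}

Replacing $m$ by $qt/m$ turns this operator into $(qt)^\dg\sW_{\vac\vac}(qt)^{-\dg}$. So by
\eqref{eq:flip},
\begin{equation}\label{eq:diagonal}
 \langle\cO_\lambda|\sW_{\vac\vac}|\cO_\lambda\rangle
 =m^{-|\lambda|}N_{\lambda\lambda}(m)/N_{\lambda\lambda}(1).
\end{equation}
\end{Par}

\subsection{The proof}\label{sec:proof}

\begin{Par}
This subsection proves Proposition~\ref{prop:key}. Adjoin $m$ and the $a_j$ to $\bk$, let $\eps$ be
a formal variable, and put
\[
 u_j=\eps^{2j}a_j,\qquad u_j'=\gamma mu_j,\qquad s_i=\eps^{2i+1},\qquad w_i=(\gamma m)^{-i}.
\]
For $0\le i\le r$, let
\[
 L_i=\sF(u_1')\otimes\dots\otimes\sF(u_i')\otimes\sF^V(w_i,s_i)\otimes\sF(u_{i+1})\otimes\dots\otimes\sF(u_r),
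\]
completed with respect to the degree in the first $i$ factors. Let $\sX_i\colon L_{i-1}\to L_i$ be
the $i$-th crossing. Taking the vacuum matrix element in the vertical factor gives an operator
$\sT=\langle\vac|\sX_r\cdots\sX_1|\vac\rangle$ on $\sF^{\otimes r}$. Comparing
Theorem~\ref{thm:afs} with \eqref{eq:V}, we find
\begin{equation}\label{eq:trace}
 \tr\tau^\dg\sT=\cV\big|_{z_i\mapsto\eps^2z_i}.
\end{equation}
\end{Par}

\begin{Par}
Use the basis $\cO_\bl$ in the horizontal factors. An operator then becomes a matrix indexed by
$r$-tuples, whose \emph{blocks} act on the vertical factor. All blocks of $b_n$ and $\sX_i$ lie in
the ring $\cB=\End(\sF)((\eps))$. For $\sX_i$ this is because its $(\nu',\nu)$ entry carries the
factor $\eps^{|\nu|+|\nu'|}$. On $L_i$ define
\[
 h_j(\bl)=\begin{cases}|\lambda_1|+\dots+|\lambda_j|,&j\le i,\\
 -|\lambda_j|-\dots-|\lambda_r|,&j>i.\end{cases}
\]
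Write $\bl<\bmu$ if $h_j(\bl)\le h_j(\bmu)$ for all $j$, with at least one strict inequality. A
matrix is \emph{raising} if its $(\bmu,\bl)$ block vanishes unless $\bl<\bmu$.

Apply Theorem~\ref{thm:heis}(iii) at each of the $r$ gaps between adjacent factors of $L_i$. It
shows that $b_n$ is the sum of a raising matrix and a block-diagonal matrix $b_n^0$. By (ii), the
blocks of the latter are
\begin{equation}\label{eq:b0}
 b_n^0(\bl)=\beta_n\gamma^{\min(n,0)}\Big(\sum_{j\le i}(u_j')^nD_{\lambda_j}(q^n,t^n)
 +\gamma^{|n|}\sum_{j>i}u_j^nD_{\lambda_j}(q^n,t^n)\Big)+\beta_n's_i^n\alpha_{-n}.
\end{equation}

The total degree to the left of the vertical factor never decreases under $b_n$ or $\sX_i$, and the
total degree to its right never increases. So we may fix $K$ and keep only the tuples for which both
are at most $K$. This is passage to a subquotient, so it preserves all relations among the $b_n$ and
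$\sX_i$, and it computes $\sT$ in degrees up to $K$. From now on all matrices are finite.
\end{Par}

\begin{Par}
Given a tuple $\bl$ for $L_i$ and a tuple $\bmu$ for $L_{i'}$, define $\partial_n\colon\cB\to\cB$ by
$\partial_nY=b_n^0(\bmu)Y-Yb_n^0(\bl)$.

\begin{Lemma}\label{lem:separate}
If $\lambda_j\neq\mu_j$ for some $j\le\min(i,i')$, then $\partial_1$ is bijective. If
$\lambda_j\ne\mu_j$ for some $j>\max(i,i')$, then $\partial_{-1}$ is bijective.
\end{Lemma}

\begin{proof}
In the first case take the smallest such $j$. Since $D_{\lambda_j}\ne D_{\mu_j}$, formula
\eqref{eq:b0} gives $\partial_1=\eps^{2j}(\text{nonzero scalar}+O(\eps))$, which a geometric series
inverts. In the second case take the largest such $j$. Then
$\partial_{-1}=\eps^{-2j}(\text{nonzero scalar}+O(\eps))$.
\end{proof}

Let $|\bl\rangle\in L_i$ be the vector with horizontal part $\cO_\bl$ and vertical part $\vac$. It is
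an eigenvector of $b_{-1}^0$, and $\langle\bl|$ is an eigencovector of $b_1^0$. The same estimate
shows the following.
\begin{itemize}
\item[$(*)$] An eigenvector of $b_{-1}^0$ with the eigenvalue of $|\bl\rangle$ has no component in a
 block $\bmu$ with $\mu_j\ne\lambda_j$ for some $j>i$. The same holds for covectors, with $b_1^0$,
 $\langle\bl|$ and $j\le i$.
\end{itemize}

\begin{Lemma}\label{lem:J}
On each $L_i$ there is a matrix $J_i$, with $J_i-1$ raising, such that $J_i^{-1}b_nJ_i=b_n^0$ for
all $n$.
\end{Lemma}

\begin{proof}
Call $\sum_j(h_j(\bmu)-h_j(\bl))$ the length of a pair $\bl<\bmu$. Take a shortest pair for which
some $b_l$ has a nonzero $(\bmu,\bl)$ block, and choose $n=\pm1$ with $\partial_n$ bijective.
Conjugate all the $b_l$ by $1+Y$, with $Y$ supported in this block. This adds $\partial_lY$ to the
block of $b_l$, and otherwise changes only longer blocks. So we can make the block of $b_n$ vanish.
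By minimality, the $(\bmu,\bl)$ block of $[b_n,b_l]$ is now $\partial_n$ applied to the block of
$b_l$. But $[b_n,b_l]$ is a scalar, so the block of every $b_l$ vanishes. Repeat; there are finitely
many pairs.
\end{proof}
\end{Par}

\begin{Par}
Put $Y_i=J_i^{-1}\sX_iJ_{i-1}$. Then $b_n^0Y_i=Y_ib_n^0$. By Lemma~\ref{lem:separate}, the
$(\bmu,\bl)$ block of $Y_i$ vanishes unless $\mu_j=\lambda_j$ for all $j\ne i$. Write $Y_i(\bl)$ for
the $(\bl,\bl)$ block.

\begin{Lemma}\label{lem:trace}
For $n\le K$, the trace of $\sT$ in degree $n$ is
$\sum_{|\bl|=n}\langle\vac|Y_r(\bl)\cdots Y_1(\bl)|\vac\rangle$.
\end{Lemma}

\begin{proof}
On $\sF(u_1)\otimes\dots\otimes\sF(u_r)$, the operators $b_1$ and $b_{-1}$ commute, preserve the
degree, and are triangular with distinct diagonal entries. So they have a common eigenbasis
$P_\bl=\cO_\bl+(\text{higher terms})$. Let $P_\bl^*$ be the dual basis. Replacing every $u_j$ by
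$u_j'$ only rescales $b_{\pm1}$, and leaves these bases unchanged.

The current $x^-(z)$ kills the vertical vacuum. So by \eqref{eq:coproduct}, $\vac\otimes P_\bl$ is an
eigenvector of $b_{-1}$ on $L_0$. Hence $J_0^{-1}(\vac\otimes P_\bl)$ is an eigenvector of
$b_{-1}^0$ whose $\bl$-component is $|\bl\rangle$, and by $(*)$ it equals $|\bl\rangle$. In the same
way, $\langle\vac|x^+(z)=0$ gives $(P_\bl^*\otimes\langle\vac|)J_r=\langle\bl|$. Therefore
\[
 \langle P^*_\bl|\sT|P_\bl\rangle=\langle\bl|Y_r\cdots Y_1|\bl\rangle .
\]
Only $Y_i$ can change the $i$-th partition, so only the diagonal blocks contribute.
\end{proof}
\end{Par}

\begin{Par}
It remains to compute the diagonal blocks.

\begin{Lemma}\label{lem:block}
With $\lambda=\lambda_i$,
\[
 Y_i(\bl)=m^{-|\lambda|}\frac{N_{\lambda\lambda}(m)}{N_{\lambda\lambda}(1)}
 \Big({-\frac{s_i}{u_i'}}\Big)^{\dg}\,\Gamma\big[(qt-m)\bar D_\lambda,\ (1/m-1)D_\lambda\big]
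 \Big({-\frac{u_i'}{s_{i-1}}}\Big)^{\dg}.
\]
\end{Lemma}

\begin{proof}
Define $\Omega$ by $Y_i(\bl)=(-s_i/u_i')^\dg\,\Omega\,(-u_i'/s_{i-1})^\dg$. In the relation
$b_n^0Y_i=Y_ib_n^0$, the terms of \eqref{eq:b0} with $j\ne i$ cancel. What remains is
\begin{equation}\label{eq:comm}
 [\alpha_{-n},\Omega]=\rho_nD_\lambda(q^n,t^n)\,\Omega\qquad(n\neq0),
\end{equation}
with scalars $\rho_n$ independent of $\bl$ and $K$. These relations determine $\Omega$ from
$\langle\vac|\Omega|\vac\rangle$. To find the $\rho_n$, take $K=0$. Then $J_{i-1}=J_i=1$, and
Theorems~\ref{thm:afs} and~\ref{thm:cno} give $\Omega=\Gamma[qt-m,1/m-1]$. Since $D_\vac=1$, it
follows that in general the solutions of \eqref{eq:comm} are the multiples of
$\Gamma[(qt-m)\bar D_\lambda,(1/m-1)D_\lambda]$.

The multiple is $\langle\bl|Y_i|\bl\rangle$. For $j\ne i$, the function $h_j$ is the same on
$L_{i-1}$ and $L_i$; it is preserved by $\sX_i$, and not decreased by $b_n$ or $J^{\pm1}$. Let a
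superscript $\circ$ denote the part of such a matrix that preserves all these $h_j$, or equivalently
all $|\lambda_j|$ with $j\ne i$. This operation respects products, so $J^\circ$ conjugates
$b_n^\circ$ to $b_n^0$, and
\[
 \langle\bl|Y_i|\bl\rangle=\langle\bl|(J_i^\circ)^{-1}\sX_iJ_{i-1}^\circ|\bl\rangle .
\]
On $L_{i-1}$, formula \eqref{eq:coproduct} shows that $b_{-1}^\circ-b_{-1}^0$ is a combination of
terms $x^-_{-l}\otimes\psi^+_l$ with $l>0$, acting on the vertical factor and on $\sF(u_i)$. These
kill $|\bl\rangle$. So $(J_{i-1}^\circ)^{-1}|\bl\rangle$ is an eigenvector of $b_{-1}^0$ with the
eigenvalue of $|\bl\rangle$. It is $|\bl\rangle$ plus components in blocks $\bmu$ with
$|\mu_i|<|\lambda_i|$, and these vanish by $(*)$. Thus $J^\circ_{i-1}$ fixes $|\bl\rangle$.
Likewise, on $L_i$ the difference $b_1^\circ-b_1^0$ consists of terms $\psi^-_{-l}\otimes x^+_l$,
which $\langle\bl|$ kills, so $J_i^\circ$ fixes $\langle\bl|$. The multiple is therefore
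$\langle\bl|\sX_i|\bl\rangle=\langle\cO_\lambda|\sW_{\vac\vac}|\cO_\lambda\rangle$, which is
\eqref{eq:diagonal}.
\end{proof}

Substitute Lemma~\ref{lem:block} into Lemma~\ref{lem:trace} and apply \eqref{eq:wick}. Since $K$ is
arbitrary, we obtain
\[
 \tr\tau^\dg\sT=\sum_\bl\prod_i\Big(\frac\tau m\Big)^{|\lambda_i|}
 \frac{N_{\lambda_i\lambda_i}(m)}{N_{\lambda_i\lambda_i}(1)}
 \prod_{i<j}\Exp\Big[-k\frac{u_j}{u_i}\bar D_{\lambda_i}D_{\lambda_j}\Big].
\]
This is $\cH^\rev$ with $z_i$ replaced by $\eps^2z_i$. By \eqref{eq:trace},
Proposition~\ref{prop:key} follows, and with it Theorem~\ref{thm:main}.\qed
\end{Par}

\subsection{Consequences}\label{sec:consequences}

\begin{Par}
Liu phrases slicing invariance through the series $Z_r^{\mathrm{PT}}(x,y,z;\mathfrak q)$ obtained by
gluing K-theoretic PT vertices and edges along the same diagram. An \emph{index limit} is the limit
$u\to0$ along a permutation of the cocharacter $(u^N,u^{-N-1},u)$, with $N\gg0$. It fixes
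$\kappa=xyz$.

We use the same dictionary as \cite{Liu}. By \cite[Theorem~2]{NO} and \cite[Section~4]{Arb}, an index
limit turns each normalized DT vertex into a refined vertex with parameters
$-\mathfrak q\kappa^{\pm1/2}$, up to monomials which cancel against the limits of the edge terms. The
permutation determines the order of the slots. By \cite{KLT}, the normalized DT vertex is the PT
vertex. An edge glued around the cylinder may be written in either adjacent chart, since the weights
in the two charts differ by powers of $\kappa$ and so have the same behavior as $u\to0$. The six
index limits of $Z_r^{\mathrm{PT}}$ are thus, term by term, the six series $Z_r^\pi$.
Theorem~\ref{thm:main}(b) now gives Liu's statement, with no analysis of poles.

\begin{Corollary}
Every index limit of $Z_r^{\mathrm{PT}}$ equals $Z_r^{ABQ}$.
\end{Corollary}
\end{Par}

\begin{Par}
Liu remarks that slicing invariance persists when the two external vertical legs are glued as well.
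This follows from the open case, by the standard argument that a minimal realization of a linear
system is unique. Let $\widehat Z_r^\pi$ be the sum \eqref{eq:network} with $\nu_0=\nu_r$ arbitrary.

\begin{Corollary}
The six series $\widehat Z_r^\pi$ are equal.
\end{Corollary}

\begin{proof}
Let $S$ be the matrix whose $(\nu_{i-1},\nu_i)$ entry is the sum over $\lambda_i,\mu_i$ of the $i$-th
factor of \eqref{eq:network}, without $B_i$. It depends on $\pi$, and we work over the fraction field
of $\bk[[Q,A]]$. Let $\Pi_n$ project onto the span of the partitions of $n$, a space of dimension
$d_n$. The coefficients of $Z_r^\pi$ in the $B_i$ are
$\langle\vac|S\Pi_{n_1}S\cdots\Pi_{n_{r-1}}S|\vac\rangle$, and they are independent of $\pi$. Cutting
such a word at $\Pi_n$ writes it as the pairing of a covector $\xi$ with a vector $v$.

These pairings have rank $d_n$. Indeed, take $r=2n$, cut in the middle, and set $Q=0$. By
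\eqref{eq:H}, their generating function is a nonzero series in $B_1,\dots,B_{n-1}$, times one in
$B_{n+1},\dots,B_{2n-1}$, times
\[
 \sum_{|\rho|=n}\frac{p_\rho[-k]}{\langle p_\rho,p_\rho\rangle}\,
 p_\rho\Big(\frac{a_n}{a_1},\dots,\frac{a_n}{a_n}\Big)\,
 p_\rho\Big(\frac{a_{n+1}}{a_{n+1}},\dots,\frac{a_{2n}}{a_{n+1}}\Big),
\]
where $\langle\,,\rangle$ is the Hall inner product. The $p_\rho$ with $|\rho|=n$ are linearly
independent in $n$ variables, which proves the claim.

Choose $d_n$ words $\xi_a$ and $d_n$ words $v_b$ such that $G=(\xi_av_b)$ is invertible. Since $G$ is
independent of $\pi$, these are bases for every $\pi$. A coefficient of $\widehat Z_r^\pi$ has the form
$\tr(\Pi_n\omega\Pi_n)$ for a word $\omega$. It equals $\tr\big(G^{-1}(\xi_a\omega v_b)\big)$, which
involves only coefficients of open networks.
\end{proof}
\end{Par}

\begin{thebibliography}{99}\small\itemsep=0pt

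\bibitem{Arb} N.~Arbesfeld, K-theoretic Donaldson--Thomas theory and the Hilbert scheme of points on
a surface, \emph{Algebr. Geom.} \textbf{8} (2021), arXiv:1905.04567.

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, Universal solutions of quantum
dynamical Yang--Baxter equations, \emph{Lett. Math. Phys.} \textbf{44} (1998).

\bibitem{AFHKSY} H.~Awata, B.~Feigin, A.~Hoshino, M.~Kanai, J.~Shiraishi, S.~Yanagida, Notes on
Ding--Iohara algebra and AGT conjecture, arXiv:1106.4088.

\bibitem{AFS} H.~Awata, B.~Feigin, J.~Shiraishi, Quantum algebraic approach to refined topological
vertex, \emph{J. High Energy Phys.} (2012), no.~3, 041, arXiv:1112.6074.

\bibitem{Bou} J.-E.~Bourgine, Fiber-base duality from the algebraic perspective, \emph{J. High Energy
Phys.} (2019), no.~3, 003, arXiv:1810.00301.

\bibitem{BS} I.~Burban, O.~Schiffmann, On the Hall algebra of an elliptic curve, I, \emph{Duke Math.
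J.} \textbf{161} (2012).

\bibitem{CNO} E.~Carlsson, N.~Nekrasov, A.~Okounkov, Five dimensional gauge theories and vertex
operators, \emph{Mosc. Math. J.} \textbf{14} (2014), arXiv:1308.2465.

\bibitem{FT} B.~Feigin, A.~Tsymbaliuk, Equivariant K-theory of Hilbert schemes via shuffle algebra,
\emph{Kyoto J. Math.} \textbf{51} (2011).

\bibitem{FOS} M.~Fukuda, Y.~Ohkubo, J.~Shiraishi, Generalized Macdonald functions on Fock tensor
spaces and duality formula for changing preferred direction, \emph{Comm. Math. Phys.} \textbf{380}
(2020), arXiv:1903.05905.

\bibitem{HIKLV} B.~Haghighat, A.~Iqbal, C.~Koz\c{c}az, G.~Lockhart, C.~Vafa, M-strings, \emph{Comm.
Math. Phys.} \textbf{334} (2015).

\bibitem{IKV} A.~Iqbal, C.~Koz\c{c}az, C.~Vafa, The refined topological vertex, \emph{J. High Energy
Phys.} (2009), no.~10, 069, arXiv:hep-th/0701156.

\bibitem{KLT} N.~Kuhn, H.~Liu, F.~Thimm, The 3-fold K-theoretic DT/PT vertex correspondence holds,
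arXiv:2311.15697.

\bibitem{Liu} H.~Liu, A representation-theoretic approach to $qq$-characters, \emph{SIGMA}
\textbf{18} (2022), 090, arXiv:2203.07072.

\bibitem{Miki} K.~Miki, A $(q,\gamma)$ analog of the $W_{1+\infty}$ algebra, \emph{J. Math. Phys.}
\textbf{48} (2007).

\bibitem{NY} H.~Nakajima, K.~Yoshioka, Instanton counting on blowup.~I, \emph{Invent. Math.}
\textbf{162} (2005).

\bibitem{Neg} A.~Negu\c{t}, The shuffle algebra revisited, \emph{Int. Math. Res. Not.} (2014),
arXiv:1209.3349.

\bibitem{NO} N.~Nekrasov, A.~Okounkov, Membranes and sheaves, \emph{Algebr. Geom.} \textbf{3} (2016).

\bibitem{SV} O.~Schiffmann, E.~Vasserot, The elliptic Hall algebra and the K-theory of the Hilbert
scheme of $\mathbb A^2$, \emph{Duke Math. J.} \textbf{162} (2013).

\bibitem{Zen} Y.~Zenkevich, On pentagon identity in Ding--Iohara--Miki algebra, \emph{J. High Energy
Phys.} (2023).

\end{thebibliography}

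\end{document}
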